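\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\GLP}{\mathbf{GLP}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fA}{\mathfrak A}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{Completeness of GLP for the derived topologies\\ of a scattered space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scattered topology $\tau$ generates a sequence $\tau,\tau^+,\tau^{++},\dots$ of derived topologies, which is a model of the provability logic $\GLP$. For the order topology on the ordinals, even the non-triviality of this model requires large cardinals. We prove in $\ZFC$ that $\GLP$ is complete for the derived topologies of scattered spaces, and in fact of a single countable Hausdorff space. The method also represents every well-founded GLP-algebra by derived topologies, and it yields strong topological completeness of $\GLP_\Lambda$ for every ordinal $\Lambda$. On the other hand, if the sequence is continued into the transfinite by taking joins at limit stages, then large cardinals become unavoidable for arbitrary spaces.
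\end{abstract}

\section{Introduction}

This paper is about the relation between Japaridze's provability logic $\GLP$ \cite{Jap88} and scattered topological spaces. For one modality this relation is classical. By the work of Simmons \cite{Sim75} and Esakia \cite{Esa81}, the G\"odel--L\"ob logic $\GL$ is the logic of the derived set operator on scattered spaces.

The other modalities of $\GLP$ also have a meaning in every scattered space $(X,\tau)$. Declaring all derived sets open gives a finer topology $\tau^+$. Repeating this step, one obtains a sequence $\tau,\tau^+,\tau^{++},\dots$ whose derived set operators satisfy the axioms of $\GLP$. On the ordinals the sequence begins with the order topology, the club topology and the topology of stationary reflection. It is natural to expect that Esakia's theorem extends to $\GLP$ under this interpretation.

The difficulty is that the sequence tends to collapse. On the ordinals, $\ZFC$ does not prove that its third term is non-discrete. Beklemishev and Gabelaia \cite{BG13} obtained their topological completeness theorem for $\GLP$ by giving up the sequence: they enlarge each topology by Zorn's lemma before passing to the next one. Their spaces therefore carry infinitely many separately chosen topologies.

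We show that one topology is enough. In $\ZFC$, there is a Hausdorff topology $\tau$ on the countable ordinal $\eps_0$ such that the logic of $\tau,\tau^+,\tau^{++},\dots$ is exactly $\GLP$ (Theorem~\ref{t:eps}). Thus $\GLP$ is the logic of scattered spaces in the same sense as $\GL$ is. This follows from a general construction, which also gives a representation theorem for GLP-algebras (Theorem~\ref{t:rep}) and strong topological completeness of the transfinite logics $\GLP_\Lambda$, including those with uncountably many modalities (Theorem~\ref{t:strong}). We also show that the phenomenon has a limit: no scattered space keeps its derived topologies non-discrete up to stage $\omega\cdot2+1$ unless there is a weakly compact cardinal in $L$ (Theorem~\ref{t:limit}).

\section{Preliminaries}

We work in $\ZFC$. Let $\Lambda>0$ be an ordinal. The language of $\GLP_\Lambda$ has modalities $[\xi]$ for $\xi<\Lambda$ and an arbitrary set of variables; $\dia\xi$ abbreviates $\neg[\xi]\neg$. The system consists of the axioms and rules of $\GL$ for each modality, together with
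\[
[\zeta]\phi\to[\xi]\phi,\qquad \dia\zeta\phi\to[\xi]\dia\zeta\phi\qquad(\zeta<\xi<\Lambda).
\]
The logic $\GLP$ is $\GLP_\omega$. A \emph{$\GLP_\Lambda$-algebra} is a Boolean algebra with operators $\dia\xi$ validating this system. We shall often use the laws
\[
[\xi]a\wedge\dia\xi b\le\dia\xi(a\wedge b),\qquad [\xi]a\le[\xi](a\wedge[\xi]a).
\]

For a topology $\tau$ on $X$, let $d_\tau A$ be the set of limit points of $A$. We write $d$ or $d_\xi$ when the topology is clear. If $W$ is open, then $W\cap dA\subseteq d(W\cap A)$. If $\tau$ is the join of a chain of topologies $\tau_i$, then $d_\tau A=\bigcap_i d_{\tau_i}A$.

A space is \emph{scattered} if each nonempty subset has an isolated point. In such a space
\[
dA=d(A\setminus dA),\qquad d(A\cup dA)=dA .
\]
Let $d^\alpha X$ be the Cantor--Bendixson derivatives of $X$. The \emph{rank} $\rho(x)$ is the least $\alpha$ with $x\notin d^{\alpha+1}X$. A finer topology with the same rank function is a \emph{rank preserving extension}.

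A \emph{$\GLP_\Lambda$-space} is a set $X$ with an increasing sequence of scattered topologies $(\tau_\xi)_{\xi<\Lambda}$ such that $d_\zeta A\in\tau_\xi$ for all $A\subseteq X$ and $\zeta<\xi$. Its \emph{algebra} is $\cP(X)$ with $\dia\xi=d_\xi$, and its \emph{logic} is the set of formulas valid in this algebra. The usual soundness argument \cite{BBI10} gives slightly more than that this is a $\GLP_\Lambda$-algebra.

\begin{lem}\label{l:sound}
Let $(\tau_\xi)_{\xi<\Lambda}$ be an increasing sequence of scattered topologies on $X$. Let $\fA$ be a field of subsets of $X$, closed under all $d_\xi$, such that $d_\zeta A\in\tau_\xi$ for $A\in\fA$ and $\zeta<\xi$. Then $\fA$ with the operators $d_\xi$ is a $\GLP_\Lambda$-algebra.
\end{lem}

Indeed, scatteredness gives L\"ob's axiom, and the two remaining assumptions give the two mixed axioms.

For a scattered $\tau$, the \emph{derived topology} $\tau^+$ is generated by $\tau$ and all sets $d_\tau A$. We call a $\GLP_\Lambda$-space \emph{natural} if $\tau_{\xi+1}=\tau_\xi^+$ whenever $\xi+1<\Lambda$. For $\Lambda=\omega$ these are the spaces $(X,\tau,\tau^+,\tau^{++},\dots)$, called \emph{naturally generated} in \cite{BG13}.

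We use two earlier completeness theorems.

\begin{thm}[Beklemishev--Gabelaia \cite{BG13}]\label{t:BG}
There is a $\GLP_\omega$-space on $\eps_0$ whose logic is $\GLP$ and whose first topology is a rank preserving extension of the order topology.
\end{thm}

\begin{thm}[Fern\'andez-Duque \cite{FD14}]\label{t:FD}
If $\Lambda$ is countable, then every $\GLP_\Lambda$-consistent formula is satisfiable in a $\GLP_\Lambda$-space.
\end{thm}

The space of Theorem~\ref{t:BG} is not natural. In \cite[\S12.2]{BG14} its authors ask for a natural example of a space for which $\GLP$ is complete, their main candidate being the space generated by the order topology on the ordinals. For that space Blass \cite{Bla90} and Beklemishev \cite{Bek11} proved completeness of fragments with one and two modalities from square principles. Golshani \cite{Gol26} obtained further completeness theorems in a forcing extension of a model with measurable cardinals. Additional axioms cannot be avoided there. In $L$, for example, the higher topologies are non-discrete only in the presence of indescribable cardinals \cite{BMS15,Bag19}. This leaves the following question.
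\begin{itemize}
\item Does $\ZFC$ prove that $\GLP$ is complete for natural spaces?
\end{itemize}
As far as we know, it was open even whether $\ZFC$ proves the existence of a scattered space all of whose derived topologies are non-discrete.

The second question concerns transfinite modalities. For arbitrary $\Lambda$, Aguilera \cite{Agu23} constructed models that interpret the finitely many modalities of a given formula, but not the intermediate ones.
\begin{itemize}
\item Is $\GLP_\Lambda$ complete for $\GLP_\Lambda$-spaces when $\Lambda$ is uncountable?
\end{itemize}

We answer both questions affirmatively. Our spaces are built with the axiom of choice, and we make no claim about the order topology itself.

Two ideas are borrowed. The first is the use of maximal extensions of topologies. It is due to Beklemishev and Gabelaia, and was turned into a representation method by Shamkanov \cite{Sha20,Sha25}, who proved that well-founded $\GLP$-algebras embed into the algebras of GLP-spaces and that $\GLP$ is strongly complete for such spaces. Lemma~\ref{l:max} and the canonical model in Theorem~\ref{t:rep} are adaptations of these arguments. The second idea is Kunen's \cite{Kun72}: an independent family can be used up gradually during a long recursion.

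The new point is how the two are combined. Maximal extensions allow one to define the modal operators on additional sets, but they create open sets that are not generated by derived sets. An independent family allows one to create the missing derived sets. We show that the two operations can be alternated until every subset of the space has been treated.

The paper is organized as follows. Section~3 introduces frames, which are partially specified GLP-spaces, and their maximal extensions. Section~4 derives the completeness theorems from a statement about frames (main lemma). Section~5 shows what goes wrong at limit stages. Section~6 develops the technique of reserves, and Section~7 uses it to prove the main lemma.

\section{Frames and their maximal extensions}

Fix $\Lambda$.

\begin{defn}
A \emph{frame} on $X$ is a pair $(\tau,\fA)$ such that:
\begin{itemize}
\item $\tau$ is a scattered topology on $X$;
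\item $\fA$ is a $\GLP_\Lambda$-algebra whose Boolean part is a field of subsets of $X$;
\item $\dia0A=d_\tau A$ for all $A\in\fA$.
\end{itemize}
A frame $(\tau',\fA')$ \emph{extends} $(\tau,\fA)$ if $\tau\subseteq\tau'$ and $\fA$ is a subalgebra of $\fA'$, with the same operators.
\end{defn}

The operators $\dia\xi$ with $\xi>0$ are given abstractly, but they always come from topologies. Let $\sigma_\xi$ consist of the sets $U\subseteq X$ such that for every $x\in U$ there are $W\in\tau$ and $A\in\fA$ with $x\in W\cap[\xi]A$ and $W\cap A\subseteq U$. We call the $\sigma_\xi$ the \emph{topologies of the frame}.

\begin{lem}\label{l:frame}
\begin{enumerate}
\item[(i)] The $\sigma_\xi$ form an increasing sequence of scattered topologies, and $\sigma_0=\tau$.
\item[(ii)] For any $S\subseteq X$, we have $x\in d_{\sigma_\xi}S$ iff $x\in d_\tau(S\cap A)$ for all $A\in\fA$ with $x\in[\xi]A$.
\item[(iii)] If $A\in\fA$, then $d_{\sigma_\xi}A=\dia\xi A$. Hence $A\in\sigma_\xi$ iff $A\subseteq[\xi]A$, and $\dia\zeta A\in\sigma_\xi$ for $\zeta<\xi$.
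\end{enumerate}
\end{lem}

\begin{proof}
(i) Each $\sigma_\xi$ is a topology, because $[\xi]$ preserves finite intersections. It contains $\tau$, so it is scattered. The sequence increases since $[\zeta]A\subseteq[\xi]A$ for $\zeta<\xi$. If $x\in[0]A$, then $A\cup\{x\}$ is a $\tau$-neighborhood of $x$. Therefore $\sigma_0=\tau$.

(ii) Let $W\in\tau$ and $x\in W\cap[\xi]A$. The set $\{x\}\cup(W\cap A\cap[\xi]A)$ is $\sigma_\xi$-open, since $[\xi]A\subseteq[\xi](A\cap[\xi]A)$. So the sets $\{x\}\cup(W\cap A)$ form a base of $\sigma_\xi$-neighborhoods of $x$, and (ii) follows.

(iii) If $x\in\dia\xi A$ and $x\in[\xi]A'$, then $x\in\dia\xi(A\cap A')\subseteq\dia0(A\cap A')$. By (ii), $x\in d_{\sigma_\xi}A$. If $x\notin\dia\xi A$, then $x\in[\xi](X\setminus A)$, and (ii) gives $x\notin d_{\sigma_\xi}A$.
\end{proof}

In particular, a frame with $\fA=\cP(X)$ determines a $\GLP_\Lambda$-space with algebra $\fA$. The next lemma shows that every frame can be completed to such a space.

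\begin{lem}\label{l:max}
For each frame $(\tau,\fA)$ on $X$ there is a $\GLP_\Lambda$-space $(X,\tau_\xi)_{\xi<\Lambda}$ such that $\tau\subseteq\tau_0$, $d_\xi A=\dia\xi A$ for all $A\in\fA$, and the following holds.
\begin{itemize}
\item[$(*)$] If $B\subseteq X$ and $x\in d_\xi B$, then there are $A\in\fA$ and $W\in\tau_\xi$ such that $x\in W\cap\dia\xi A$ and $W\cap A\subseteq B\cup d_\xi B$.
\end{itemize}
\end{lem}

\begin{proof}
Call a topology \emph{$\xi$-faithful} if its derived set operator agrees with $\dia\xi$ on $\fA$. The join of a chain of $\xi$-faithful topologies is $\xi$-faithful. We define $\xi$-faithful topologies $\tau_\xi\supseteq\sigma_\xi$ by recursion.

Let $\theta$ be generated by $\sigma_\xi$ and all $\tau_\zeta$ with $\zeta<\xi$. We claim that $\theta$ is $\xi$-faithful. For $\xi=0$ this is clear, so let $\xi>0$ and $P\in\fA$. As $\theta\supseteq\sigma_\xi$, we have $d_\theta P\subseteq\dia\xi P$. Conversely, let $x\in\dia\xi P$. Any $\theta$-neighborhood of $x$ contains a set $W\cap A$, where $A\in\fA$, $x\in[\xi]A$, and $x\in W\in\tau_\zeta$ for some $\zeta<\xi$. Since
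\[
x\in\dia\xi(P\cap A)\subseteq\dia\zeta(P\cap A)=d_\zeta(P\cap A),
\]
the set $W\cap A$ contains a point of $P$ other than $x$. This proves the claim. By Zorn's lemma, let $\tau_\xi$ be a maximal $\xi$-faithful topology containing $\theta$.

To prove $(*)$, let $x\in d_\xi B$ and let $V$ be the open set $X\setminus(B\cup d_\xi B)$. The set $V\cup\{x\}$ is not open. Adding it to $\tau_\xi$ changes the neighborhoods of $x$ only, and by maximality it destroys faithfulness. So there are $A\in\fA$ and $W\in\tau_\xi$ with $x\in W\cap\dia\xi A$ and $W\cap V\cap A=\emptyset$. This is $(*)$.

Finally, for $A$ and $W$ as in $(*)$,
\[
x\in W\cap\dia\xi A\subseteq d_\xi(W\cap A)\subseteq d_\xi(B\cup d_\xi B)=d_\xi B .
\]
The set $W\cap\dia\xi A$ is $\tau_\eta$-open for every $\eta>\xi$. Hence so is $d_\xi B$, and we have a $\GLP_\Lambda$-space.
\end{proof}

\section{Completeness for natural spaces}

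Here we deduce the completeness theorems from a lemma about frames, whose proof occupies Sections~6 and~7.

Let $\kappa$ be an infinite cardinal. A frame $(\tau,\fA)$ on $X$ is \emph{$\kappa$-ample} if:
\begin{itemize}
\item $|X|=\kappa$, $|\fA|\le\kappa$, and $\tau$ has a base of size at most $\kappa$;
\item $|W\cap A|=\kappa$ whenever $A\in\fA$, $W\in\tau$ and $W\cap d_\tau A\ne\emptyset$.
\end{itemize}

\begin{lem}[main]\label{l:main}
Let $|\Lambda|\le\kappa$ and let $(\tau,\fA)$ be a $\kappa$-ample frame on $X$. Then there is a natural $\GLP_\Lambda$-space $(X,\tau_\xi)_{\xi<\Lambda}$ such that $\tau\subseteq\tau_0$ and $d_\xi A=\dia\xi A$ for all $A\in\fA$ and $\xi<\Lambda$. All the topologies $\tau_\xi$ are zero-dimensional and Hausdorff.
\end{lem}

\begin{thm}\label{t:eps}
The order topology on $\eps_0$ has a zero-dimensional Hausdorff rank preserving extension $\tau$ such that the logic of $(\eps_0,\tau,\tau^+,\tau^{++},\dots)$ is $\GLP$.
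\end{thm}

\begin{proof}
Let $X=\eps_0$ carry the topologies $\theta_0,\theta_1,\dots$ of Theorem~\ref{t:BG}. Choose a countable subalgebra $\fA$ of its algebra that contains all intervals, all Cantor--Bendixson derivatives $X_\alpha$ of the order topology, and the values of a refuting valuation for each non-theorem of $\GLP$. (Countably many variables suffice.) Let $\theta$ be the topology generated by $\fA\cap\theta_0$. It lies between the order topology and $\theta_0$, so it is scattered and Hausdorff.

Let $A\in\fA$. Clearly $\dia0A\subseteq d_\theta A$. If $x\notin\dia0A$, then
\[
\{x\}\cup\bigl(X\setminus(A\cup\dia0A)\bigr)
\]
belongs to $\fA\cap\theta_0$, so $x\notin d_\theta A$. Thus $(\theta,\fA)$ is a frame. It is $\omega$-ample, because in a Hausdorff space every neighborhood of a limit point of $A$ meets $A$ in an infinite set.

Apply Lemma~\ref{l:main} and put $\tau=\tau_0$. The algebra of the resulting natural space has $\fA$ as a subalgebra, so it refutes every non-theorem. Moreover $d_\tau X_\alpha=\dia0X_\alpha=X_{\alpha+1}$. By induction on $\alpha$, the $X_\alpha$ are the Cantor--Bendixson derivatives of $\tau$ as well.
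\end{proof}

\begin{cor}
A formula is provable in $\GLP$ iff it is valid in the derived topologies of every scattered space.
\end{cor}

We now determine which algebras can be represented. Call a $\GLP_\Lambda$-algebra \emph{well-founded} if it has no sequence of nonzero elements $a_0,a_1,\dots$ with $a_n\le\dia0a_{n+1}$ for all $n$. This is the dual form of Shamkanov's notion of a $\Box$-founded algebra \cite{Sha20}.

\begin{thm}\label{t:rep}
For a $\GLP_\Lambda$-algebra $\fA$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\fA$ is well-founded;
\item[(ii)] $\fA$ embeds into the algebra of a $\GLP_\Lambda$-space;
\item[(iii)] $\fA$ embeds into the algebra of a natural $\GLP_\Lambda$-space whose topologies are zero-dimensional and Hausdorff.
\end{enumerate}
Moreover, suppose $\fA$ is well-founded and non-trivial, $\kappa\ge|\fA|+|\Lambda|+\aleph_0$, and $\cU$ is a set of at most $\kappa$ ultrafilters on $\fA$. Then the space in (iii) can be taken of size $\kappa$, with an embedding $a\mapsto\hat a$ such that each $u\in\cU$ equals $\{a:x\in\hat a\}$ for some point $x$.
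\end{thm}

\begin{proof}
Clearly (iii) implies (ii). If $A_n\subseteq d_0A_{n+1}$ for all $n$, then $\bigcup_nA_n$ has no isolated point, so it is empty. Hence (ii) implies (i).

Assume (i), with $\fA$ non-trivial. Define
\[
M_\beta=\{a\in\fA:\text{for each $\gamma<\beta$ there is $c\in M_\gamma$ with $a\le\dia0c$}\}.
\]
The sets $M_\beta$ decrease, and by induction they are ideals. For some $\alpha$ we have $M_\alpha=M_{\alpha+1}$. Then every element of $M_\alpha$ lies below $\dia0c$ for some $c\in M_\alpha$, so $M_\alpha=\{0\}$ by (i). For $a\neq0$, let $|a|$ be the least $\beta$ such that $a\not\le\dia0c$ for all $c\in M_\beta$. Thus $a\in M_\beta$ iff $\beta\le|a|$.

Call a pair $(u,\beta)$ \emph{good} if $u$ is an ultrafilter on $\fA$ and $\dia0c\notin u$ for all $c\in M_\beta$. Every pair $(u,\alpha)$ is good. If $a\ne0$, then $\{\dia0c:c\in M_{|a|}\}$ is a directed set with no member above $a$. So there is a good pair $(u,|a|)$ with $a\in u$. Let $Y$ consist of one such pair for each $a\neq0$, together with the pairs $(u,\alpha)$ for $u\in\cU$.

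Put $X=Y\times\kappa$, and write $x=(u_x,\beta_x,k_x)$. The map $a\mapsto\hat a=\{x:a\in u_x\}$ is a Boolean embedding. We use it to transfer the operators of $\fA$ to its image. For $[0]a\in u_x$ let
\[
N(x,a)=\{x\}\cup\{y:\beta_y<\beta_x\text{ and }a\wedge[0]a\in u_y\}.
\]
We have $N(x,a\wedge a')=N(x,a)\cap N(x,a')$, and $N(y,a)\subseteq N(x,a)$ for $y\in N(x,a)$. So these sets are neighborhood bases of a topology $\tau$. It is scattered, since in any set a point with least $\beta_x$ is isolated.

If $\dia0b\notin u_x$, then $N(x,\neg b)\cap\hat b\subseteq\{x\}$. Suppose that $\dia0b\in u_x$ and $[0]a\in u_x$, and put $c=b\wedge a\wedge[0]a$. Then $\dia0c\in u_x$, so $c\notin M_{\beta_x}$. This means that $c\ne0$ and $|c|<\beta_x$. The $\kappa$ copies of the pair chosen for $c$ therefore lie in $N(x,a)\cap\hat b$.

Hence $d_\tau\hat b=\widehat{\dia0b}$, and $\tau$ with the image of $\fA$ is a $\kappa$-ample frame. Lemma~\ref{l:main} gives (iii) and the final assertion.
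\end{proof}

\begin{thm}\label{t:strong}
Let $\Lambda>0$ be any ordinal, and fix any set of variables. There is a natural $\GLP_\Lambda$-space with zero-dimensional Hausdorff topologies, and a valuation on it, such that every $\GLP_\Lambda$-consistent set of formulas is true at some point. If the language is countable, then each consistent set is satisfiable in a countable space of this kind.
\end{thm}

\begin{proof}
By Theorem~\ref{t:rep} it suffices to show that the Lindenbaum algebra of $\GLP_\Lambda$ is well-founded. For the first assertion one then takes $\cU$ to be the set of all its ultrafilters. For the second, one takes a single ultrafilter and $\kappa=\aleph_0$.

Suppose that $\phi_0$ is consistent and $\GLP_\Lambda\vdash\phi_n\to\dia0\phi_{n+1}$ for all $n$. These derivations involve countably many modalities. Renumber them, together with $[0]$, in increasing order by a countable ordinal $\Lambda'$. The implications become theorems of $\GLP_{\Lambda'}$. The formula $\phi_0$ stays consistent, since a refutation could be translated back. By Theorem~\ref{t:FD} it is satisfiable in a $\GLP_{\Lambda'}$-space. The truth sets of the $\phi_n$ contradict the well-foundedness of the algebra of that space.
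\end{proof}

\section{Derived topologies at limit stages}

In a natural space, the topologies with limit indices need not be determined by the earlier ones. We show that in $\ZFC$ this freedom is necessary.

Throughout this section $(X,\tau_0)$ is a scattered space with rank function $\rho$. We put $\tau_{\xi+1}=\tau_\xi^+$ and, as in \cite{Bag19}, let $\tau_\lambda$ be the join of the earlier topologies when $\lambda$ is a limit. Let $F_\xi(x)$ be the filter of sets $U$ such that $U\cup\{x\}$ is a $\tau_\xi$-neighborhood of $x$. It is proper iff $x\in d_\xi X$. At limit stages $F_\lambda(x)=\bigcup_{\xi<\lambda}F_\xi(x)$.

Call $X$ \emph{small} if there is no measurable cardinal $\le|X|$. In that case every countably complete ultrafilter on a set of size at most $|X|$ is principal.

\begin{lem}\label{l:partition}
Let $\lambda$ be a limit ordinal of countable cofinality, $\xi<\lambda$, and $x\in d_{\lambda+1}X$.
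\begin{enumerate}
\item[(i)] If $V\in\tau_\xi$, then $V$ or $X\setminus V$ belongs to $F_\lambda(x)$.
\item[(ii)] Suppose $X$ is small, $\cV\subseteq\tau_\xi$ is a family of pairwise disjoint sets, and $\bigcup\cV\in F_\lambda(x)$. Then some member of $\cV$ belongs to $F_\lambda(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $V\notin F_\xi(x)$, then $x\in d_\xi(X\setminus V)\subseteq X\setminus V$. So $X\setminus V\in F_{\xi+1}(x)$.

(ii) By (i), the family $\{E\subseteq\cV:\bigcup E\in F_\lambda(x)\}$ is an ultrafilter on $\cV$. It suffices to show that it is countably complete. Otherwise it contains sets $E_0\supseteq E_1\supseteq\cdots$ with empty intersection. The sets $K_n=X\setminus\bigcup(\cV\setminus E_n)$ are $\tau_\xi$-closed, decrease, and belong to $F_\lambda(x)$. Their intersection is disjoint from $\bigcup\cV$.

Choose ordinals $\xi_n<\lambda$, cofinal in $\lambda$, with $K_n\in F_{\xi_n}(x)$. Put
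\[
B_n=K_n\setminus d_{\xi_n}X,\qquad B=\bigcup_nB_n .
\]
Since $x$ is a $\tau_{\xi_n}$-limit of $\tau_{\xi_n}$-isolated points, $x\in d_{\xi_n}B_n$. Hence $x\in d_\lambda B$, and so $d_\lambda B\in F_{\lambda+1}(x)$.

On the other hand, $d_\lambda B_k=\emptyset$ for each $k$. Indeed, $d_{\xi_k}X$ is a $\tau_\lambda$-open set which contains $d_\lambda X$ and misses $B_k$. Therefore, for every $n$,
\[
d_\lambda B=d_\lambda\Bigl(\bigcup_{k\ge n}B_k\Bigr)\subseteq d_\lambda K_n\subseteq K_n .
\]
Thus the proper filter $F_{\lambda+1}(x)$ contains the disjoint sets $d_\lambda B$ and $\bigcup\cV$, a contradiction.
\end{proof}

For a closed unbounded (club) set $C\subseteq\alpha$, let $\acc C$ be the set of its limit points below $\alpha$.

\begin{lem}\label{l:club}
Suppose $X$ is small, $y\in d_{\omega+1}X$ and $\alpha=\rho(y)$. Then $\cf\alpha>\omega$, and $\rho^{-1}(C)\in F_\omega(y)$ for every club $C\subseteq\alpha$.
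\end{lem}

\begin{proof}
For each $\beta$, the set $\{z:\rho(z)>\beta\}=d_0^{\beta+1}X$ is $\tau_1$-clopen. Also $\{z:\rho(z)<\alpha\}\in F_0(y)$. So $F_1(y)$ contains the preimage of every interval $(\beta,\alpha)$, and $\alpha$ is a limit ordinal.

Let $C\subseteq\alpha$ be closed and unbounded. The set $\alpha\setminus\acc C$ is partitioned into $[0,\min C]$ and the intervals $(c,c']$, where $c<c'$ are consecutive elements of $C$. The preimages of these intervals are $\tau_1$-open, and none of them is in $F_\omega(y)$. By Lemma~\ref{l:partition}, the complement of their union is in $F_\omega(y)$. Hence $\rho^{-1}(\acc C)\in F_\omega(y)$. In particular $\acc C\neq\emptyset$ for every such $C$, so $\cf\alpha>\omega$.
\end{proof}

Let $\theta$ be a regular uncountable cardinal. A sequence of clubs $C_\beta\subseteq\beta$, indexed by the limit ordinals $\beta<\theta$, is \emph{coherent} if $C_\delta=C_\beta\cap\delta$ for all $\delta\in\acc C_\beta$. A \emph{thread} is a club $D\subseteq\theta$ with $C_\delta=D\cap\delta$ for all $\delta\in\acc D$. We use the theorem of Jensen and Todorcevic \cite[(1.10)]{Tod87}: if $\theta$ is not weakly compact in $L$, then there is a coherent sequence on $\theta$ without a thread. (For $\theta=\omega_1$, any sequence of clubs of order type $\omega$ will do.)

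\begin{thm}\label{t:limit}
\begin{enumerate}
\item[(i)] There is a countable Hausdorff scattered space on which $\tau_\omega$ is non-discrete. On every countable scattered space $\tau_{\omega+1}$ is discrete.
\item[(ii)] If $\tau_{\omega\cdot2+1}$ is non-discrete on some scattered space, then some cardinal is weakly compact in $L$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The set $\{\dia n\top:n<\omega\}$ is $\GLP$-consistent. By Theorem~\ref{t:strong} some countable Hausdorff space has a point in $\bigcap_nd_nX=d_\omega X$. The second assertion follows from Lemma~\ref{l:club}, since all ranks in a countable space are countable.

(ii) A measurable cardinal is weakly compact in $L$, so we may assume that $X$ is small. Let $\lambda=\omega\cdot2$ and $x\in d_{\lambda+1}X$. By Lemma~\ref{l:club}, $\theta=\cf\rho(x)$ is uncountable. Fix an increasing continuous cofinal map $e:\theta\to\rho(x)$. We show that every coherent sequence $(C_\beta)$ on $\theta$ has a thread.

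Fix $\gamma<\theta$. For limit $\beta>\gamma$, let $s(\beta)$ be the initial segment of $C_\beta$ that ends with its first element $\ge\gamma$. For each value $s$ of this function put
\[
V_s=\rho^{-1}\{e(\beta):s(\beta)=s\}.
\]
These sets are pairwise disjoint. Their union belongs to $F_\omega(x)$ by Lemma~\ref{l:club}.

We claim that each $V_s$ is $\tau_{\omega+1}$-open. Let $y\in V_s$ be non-isolated in $\tau_{\omega+1}$, and let $\rho(y)=e(\beta)$. By Lemma~\ref{l:club}, $\cf\beta>\omega$. So $\{e(\delta):\delta\in\acc C_\beta,\ \delta>\max s\}$ is a club in $\rho(y)$, and its preimage is in $F_\omega(y)$. By coherence this preimage is contained in $V_s$. The claim follows.

By Lemma~\ref{l:partition}(ii), there is a value $s_\gamma$ with $V_{s_\gamma}\in F_\lambda(x)$. Now let $\gamma$ vary. Any two of the sets $V_{s_\gamma}$ intersect, so any two of the $s_\gamma$ are initial segments of a common $C_\beta$. As $\max s_\gamma\ge\gamma$, their union $D$ is a club in $\theta$. If $\delta\in\acc D$, take $\gamma>\delta$ and $\beta$ such that $s_\gamma$ is an initial segment of $C_\beta$. Then $\delta\in\acc C_\beta$ and $D\cap\delta=C_\beta\cap\delta=C_\delta$. So $D$ is a thread.
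\end{proof}

Thus, if no cardinal is weakly compact in $L$, the unprovable formula $[\omega\cdot2+1]\bot$ is valid in the derived topologies of every scattered space. So $\ZFC$, if consistent, does not prove the version of Theorem~\ref{t:strong} in which joins are required at limit stages. We do not know whether $\ZFC$ proves the existence of spaces with $\tau_\xi$ non-discrete for $\omega<\xi\le\omega\cdot2$.

\section{Reserves}

We return to frames. Let $R\subseteq\cP(X)$. A \emph{pattern} of $R$ is a set $p=p_1\cap\dots\cap p_n$, where $r_1,\dots,r_n$ are distinct members of $R$ and each $p_i$ is $r_i$ or $X\setminus r_i$. For $n=0$ we put $p=X$.

\begin{defn}
$R$ is a \emph{reserve} for a frame $(\tau,\fA)$ if $d_\tau(A\cap p)=d_\tau A$ for all $A\in\fA$ and all patterns $p$ of $R$.
\end{defn}

Informally, the frame has not yet made any decision about the members of $R$. By Lemma~\ref{l:frame}(ii), the same is then true at every level:
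\begin{equation}\label{e:res}
d_{\sigma_\xi}(A\cap p)=\dia\xi A\qquad(A\in\fA,\ \xi<\Lambda).
\end{equation}

\begin{lem}\label{l:exists}
Every $\kappa$-ample frame has a reserve of size $2^\kappa$.
\end{lem}

\begin{proof}
Fix a base of size at most $\kappa$. Consider $X$ and all sets $W\cap A$, where $W$ is basic, $A\in\fA$ and $W\cap d_\tau A\ne\emptyset$. There are at most $\kappa$ of these sets, and each has size $\kappa$. By a recursion of length $\kappa$, choose a map $g:X\to\kappa$ that maps each of them onto $\kappa$.

By Hausdorff's theorem \cite{Hau36}, there is a family of $2^\kappa$ subsets of $\kappa$ all of whose patterns are infinite. Let $R$ consist of their preimages under $g$. Each of the sets $W\cap A$ above meets each pattern of $R$ in an infinite set. So $R$ is a reserve.
\end{proof}

We need two operations on frames with a reserve. The first adds an arbitrary set to the algebra, at the cost of a small part of the reserve.

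\begin{lem}\label{l:add}
Let $|X|,|\Lambda|\le\kappa$, let $R$ be a reserve for $(\tau,\fA)$, and let $B\subseteq X$. There is an extension $(\tau',\fA')$ of this frame, with a reserve $R'\subseteq R$, such that $B\in\fA'$ and both $\fA'$ and $R\setminus R'$ have size at most $|\fA|+\kappa$.
\end{lem}

\begin{proof}
For $Q\subseteq R$, let $\fA[Q]$ be the field of sets generated by $\fA\cup Q$. Its elements are finite unions of sets $A\cap q$, where $A\in\fA$ and $q$ is a pattern of $Q$. By \eqref{e:res}, each $d_{\sigma_\xi}$ maps $\fA[R]$ into the range of $\dia\xi$ on $\fA$. By Lemma~\ref{l:sound}, $\tau$ and $\fA[R]$ with these operators form a frame extending $(\tau,\fA)$. Apply Lemma~\ref{l:max} to it, obtaining a $\GLP_\Lambda$-space $(X,\tau_\xi)_{\xi<\Lambda}$. Put $\tau'=\tau_0$ and $d=d_{\tau'}$.

For every $D\subseteq X$ and $x\in dD$, fix a set $A_{D,x}\in\fA[R]$ given by $(*)$ at level $0$. Also fix a finite $Q_{D,x}\subseteq R$ with $A_{D,x}\in\fA[Q_{D,x}]$. Let $\fA'$ be the least subalgebra of the algebra of our space such that $\fA\cup\{B\}\subseteq\fA'$, and $Q_{D,x}\subseteq\fA'$ whenever $D\in\fA'$ and $x\in dD$. Then $|\fA'|\le|\fA|+\kappa$, and $(\tau',\fA')$ extends $(\tau,\fA)$. Put $R'=R\setminus\fA'$.

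It remains to show that $R'$ is a reserve. Let $D\in\fA'$ and let $p$ be a pattern of $R'$. Suppose that
\[
Z=dD\setminus d(D\cap p)
\]
is nonempty, and let $x$ be a $\tau'$-isolated point of $Z$. Put $A=A_{D,x}$. This set is a finite union of sets $A_j\cap q_j$, where $A_j\in\fA$ and $q_j$ is a pattern of $R\setminus R'$. Each $q_j\cap p$ is a pattern of $R$. Since $d$ agrees with $d_\tau$ on $\fA[R]$, we get
\[
d(A\cap p)=\bigcup_j d_\tau A_j=dA\ni x .
\]

Choose $W\in\tau'$ such that $W\cap Z=\{x\}$ and $W\cap A\subseteq D\cup dD$. Consider a point $y\ne x$ of $W\cap A\cap p$. If $y\in D$, then $y\in D\cap p$. Otherwise $y\in dD\setminus Z$, so $y\in d(D\cap p)$. Since $x$ is a limit of such points,
\[
x\in d\bigl((D\cap p)\cup d(D\cap p)\bigr)=d(D\cap p).
\]
This contradicts $x\in Z$.
\end{proof}

The second operation spends one member of the reserve. Inside a given open set it produces a neighborhood that is closed one level lower.

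\begin{lem}\label{l:witness}
Let $R\neq\emptyset$ be a reserve for $(\tau,\fA)$. Let $\eta<\Lambda$, $U\in\fA$ and $x\in U\subseteq[\eta]U$. Then there are an extension $(\tau',\fA')$ and a set $C$ such that:
\begin{enumerate}
\item[(i)] $\fA'$ is generated as a field of sets by $\fA$ and $C$, and removing one member from $R$ gives a reserve for $(\tau',\fA')$;
\item[(ii)] $x\in C\subseteq U$, $C\subseteq[\eta]C$ and $X\setminus C\subseteq[\eta](X\setminus C)$;
\item[(iii)] if $\eta=\zeta+1$, then $\dia\zeta C=C\cap\dia\zeta U$.
\end{enumerate}
\end{lem}

\begin{proof}
Remove one member from $R$, and call the remaining family $R'$. Let $r$ be the removed set or its complement, whichever contains $x$. Put $C=U\cap r$. Refine the topologies of the frame as follows:
\begin{itemize}
\item if $\xi+1<\eta$, let $\sigma'_\xi=\sigma_\xi$;
\item if $\xi+1=\eta$, let $\sigma'_\xi$ be generated by $\sigma_\xi$ and $X\setminus C$;
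\item if $\xi\ge\eta$, let $\sigma'_\xi$ be generated by $\sigma_\xi$, $C$ and $X\setminus C$.
\end{itemize}
This is an increasing sequence of scattered topologies. Let $d'_\xi$ be their derived set operators.

Let $A\in\fA$ and let $p$ be a pattern of $R'$. Put $S=A\cap C\cap p$ and $T=(A\setminus C)\cap p$. We have $S=(A\cap U)\cap r\cap p$ and $A\cap(X\setminus r)\cap p\subseteq T\subseteq A$. So \eqref{e:res} gives $d_{\sigma_\xi}S=\dia\xi(A\cap U)$ and $d_{\sigma_\xi}T=\dia\xi A$. Adding an open set to a topology changes neighborhoods only at the points of that set, where they are intersected with it. Hence
\[
\begin{array}{c|c|c}
 & d'_\xi S & d'_\xi T\\ \hline
\xi+1<\eta & \dia\xi(A\cap U) & \dia\xi A\\
\xi+1=\eta & C\cap\dia\xi(A\cap U) & \dia\xi A\\
\xi\ge\eta & C\cap\dia\xi(A\cap U) & \dia\xi A\setminus C
\end{array}
\]

Let $\fA'$ be the field generated by $\fA$ and $C$. Its elements have the form $(A\cap C)\cup(A'\setminus C)$ with $A,A'\in\fA$. The table with $p=X$ shows that $\fA'$ is closed under all $d'_\xi$. Each entry is open in $\sigma'_{\xi'}$ for every $\xi'>\xi$. Indeed, the values of $\dia\xi$ are $\sigma_{\xi'}$-open, and in the last two rows $\xi'\ge\eta$, so $C$ is $\sigma'_{\xi'}$-clopen. By Lemma~\ref{l:sound}, $\tau'=\sigma'_0$ and $\fA'$ with the operators $d'_\xi$ form a frame.

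In each row, the union of the two entries is $\dia\xi A$. For the first two rows this is clear. In the third row $U$ is $\sigma_\xi$-open and contains $C$, so $C\cap\dia\xi(A\cap U)=C\cap\dia\xi A$. Thus $d'_\xi A=\dia\xi A$, and the new frame extends the old one.

The entries do not depend on $p$, so $R'$ is a reserve. Statement (ii) holds because $C$ is $\sigma'_\eta$-clopen. Statement (iii) is the second row with $A=p=X$.
\end{proof}

\section{Proof of main lemma}

Let $(\tau,\fA)$ be a $\kappa$-ample frame on $X$, with $|\Lambda|\le\kappa$. Enumerate $\cP(X)\times X\times\Lambda$ as $(U_i,x_i,\eta_i)$, $i<2^\kappa$. We construct a chain of frames $(\theta_i,\fA_i)$, $i\le2^\kappa$, each extending the earlier ones, with decreasing reserves $R_i$. We maintain
\[
|\fA_i|\le\kappa+|i|,\qquad|R_0\setminus R_i|\le\kappa+|i| .
\]

Start with $(\tau,\fA)$ and a reserve $R_0$ of size $2^\kappa$, given by Lemma~\ref{l:exists}. The second inequality then guarantees that the reserve is nonempty throughout each stage $i<2^\kappa$.

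At stage $i+1$, first use Lemma~\ref{l:add} to put $U_i$ into the algebra. If $x_i\in U_i\subseteq[\eta_i]U_i$ in the resulting frame, then also apply Lemma~\ref{l:witness} to $U_i$, $x_i$ and $\eta_i$. The size bounds are preserved.

At a limit stage $i$, let $\theta_i$ be the join of the earlier topologies, $\fA_i$ the union of the earlier algebras, and $R_i$ the intersection of the earlier reserves. The size bounds again hold. If $A\in\fA_j$ with $j<i$, and $p$ is a pattern of $R_i$, then
\[
d_{\theta_i}(A\cap p)=\bigcap_{j\le k<i}d_{\theta_k}(A\cap p)=\dia0A .
\]
So $(\theta_i,\fA_i)$ is a frame with reserve $R_i$.

The algebra of the last frame is $\cP(X)$. By Lemma~\ref{l:frame}, its topologies $\tau_\xi$ form a $\GLP_\Lambda$-space whose derived set operators are the operators of that algebra. In particular $\tau\subseteq\tau_0$, and $d_\xi$ agrees with $\dia\xi$ on $\fA$.

Suppose that $x\in U\in\tau_\eta$. Then $U\subseteq[\eta]U$, and this was already true when the triple $(U,x,\eta)$ was treated. So Lemma~\ref{l:witness} was applied to it, and its conclusions (ii) and (iii) persist in all later frames. We obtain the following.
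\begin{itemize}
\item[$(**)$] If $x\in U\in\tau_\eta$, then there is a $\tau_\eta$-clopen set $C$ with $x\in C\subseteq U$. If $\eta=\zeta+1$, it can be chosen so that $d_\zeta C=C\cap d_\zeta U$.
\end{itemize}

Hence every $\tau_\eta$ is zero-dimensional. Next, each singleton $\{y\}$ belongs to some $\fA_i$ with $i<2^\kappa$. For $r\in R_i$ we have
\[
\dia0\{y\}=d_{\theta_i}(\{y\}\cap r)=d_{\theta_i}(\{y\}\setminus r),
\]
and one of the sets $\{y\}\cap r$ and $\{y\}\setminus r$ is empty. So points are $\tau_0$-closed. It follows that all the topologies are Hausdorff.

It remains to prove that $\tau_{\zeta+1}=\tau_\zeta^+$. The inclusion $\tau_\zeta^+\subseteq\tau_{\zeta+1}$ holds in any $\GLP_\Lambda$-space. Conversely, let $x\in U\in\tau_{\zeta+1}$, and let $I$ be the set of $\tau_\zeta$-isolated points. If $x\in I$, then $\{x\}\in\tau_\zeta^+$. Otherwise apply $(**)$ to the $\tau_{\zeta+1}$-open set $U\cup I$. Since $d_\zeta I=d_\zeta X=X\setminus I$, we get a set $C$ with $x\in C\subseteq U\cup I$ and
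\[
d_\zeta C=C\cap d_\zeta(U\cup I)=C\setminus I .
\]
Therefore $x\in d_\zeta C\subseteq U$, and $U$ is a $\tau_\zeta^+$-neighborhood of $x$. So the space is natural. This completes the proof of Lemma~\ref{l:main}, and with it the proofs of Theorems~\ref{t:eps}, \ref{t:rep} and~\ref{t:strong}.\qed

\end{document}
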